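\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\sy}[1]{\langle #1\rangle}

\begin{document}
\title{Pyramidal Steiner triple systems over arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Steiner triple system of order $v$ is $f$-pyramidal under a group $G$ if $G$ is a group of automorphisms fixing $f$ points and acting sharply transitively on the rest. For all $f$ and all large $v\ge(5+\eps)f$, we determine exactly which groups act in this way. The constant $5$ is best possible. We also complete two spectra, with no assumption on the size of $v$. A $1$-rotational system exists for every order that was still undecided, and a $7$-pyramidal system of order $v$ exists if and only if $v\equiv7,15\pmod{24}$ or $v\equiv21,133\pmod{168}$.
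\end{abstract}

\section{Introduction}

A Steiner triple system of order $v$, or STS$(v)$, is a family of triples of a $v$-set which covers every $2$-subset exactly once. It exists precisely for $v\equiv1,3\pmod 6$. The system is \emph{$f$-pyramidal under $G$} if $G$ is a group of automorphisms which fixes $f$ points and is sharply transitive on the other $v-f$. The fixed points form a subsystem, so $f=0$ or $f\equiv1,3\pmod6$. For $f=0$ the system is called \emph{regular}, and for $f=1$ it is called \emph{$1$-rotational}.

The orders of the regular systems are known from the work of Peltesohn \cite{P}. Buratti, Rinaldi and Traetta \cite{BRT} proved that a $3$-pyramidal STS$(v)$ exists if and only if $v\equiv7,9,15\pmod{24}$ or $v\equiv3,19\pmod{48}$. For $f>3$, Chang, Traetta and Zhou \cite{CTZ} found all the pairs $(f,v)$ that can be realized by an \emph{abelian} group; this forces $f+1$ to be a power of $2$.

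The case $f=1$ was studied by Phelps and Rosa \cite{PR}, Buratti \cite{B}, Mishima \cite{Mi}, and Bonvicini, Buratti, Rinaldi and Traetta \cite{BBRT}. These papers decide all orders $v$ except those satisfying the following condition (see also \cite{BRT,CTZ}):
\begin{itemize}
\item[$(*)$] $v=(p^3-p)k+1\equiv1\pmod{96}$ with $p$ prime and $4\nmid k$, and the odd part of $v-1$ is square-free and has no prime factor $\equiv1\pmod6$.
\end{itemize}

It is finer to ask which \emph{groups} occur. This question is raised in \cite{BRT} for $f=0$ and $f=1$, where it is described as quite hard. Our main theorem answers it for large groups and for all these values of $f$ at once.

\begin{thm}\label{main}
For every $\eps>0$ there is $n_0$ with the following property. Let $G$ be a group of order $n\ge n_0$, let $f\ge0$, and suppose that $v=n+f\ge(5+\eps)f$. There is an STS$(v)$ which is $f$-pyramidal under $G$ if and only if:
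\begin{itemize}
\item[$(a)$] $G$ has exactly $f$ involutions, $v\equiv1,3\pmod6$, and $f=0$ or $f\equiv1,3\pmod 6$;
\item[$(b)$] if $f\equiv1\pmod 6$ and $3\mid n$, then $G$ has at least two subgroups of order~$3$;
\item[$(c)$] for every subgroup $S$ of index $2$, the number of elements of order greater than $2$ in $G\setminus S$ is divisible by $4$.
\end{itemize}
These conditions are necessary for every finite group. They fail to be sufficient for infinitely many groups with $v=5f-12$.
\end{thm}

Thus, for each fixed $f$ and up to finitely many orders, the existence problem becomes a question about the involutions and the elements of order $3$ of a group. For the two smallest unsettled values of $f$ we give explicit constructions which leave no exceptions.

\begin{thm}\label{one}
There is a $1$-rotational STS$(v)$ for every $v$ satisfying $(*)$.
\end{thm}

\begin{thm}\label{seven}
There is a $7$-pyramidal STS$(v)$ if and only if $v\equiv7,15\pmod{24}$ or $v\equiv21,133\pmod{168}$.
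\end{thm}

Section 2 restates the problem inside the group. Section 3 contains the non-existence results of Theorem \ref{main}, and Section 4 proves its ``if part''. Sections 5 and 6, which do not depend on Section 4, prove Theorems \ref{one} and \ref{seven}.

Section 4 uses absorption. Its scheme (reserve, absorber, approximate decomposition) is the one familiar from Barber, K\"uhn, Lo and Osthus \cite{BKLO}. The use of switching gadgets and short factorizations in an arbitrary group is modelled on M\"uyesser and Pokrovskiy \cite{MP}. In our problem an element and its inverse are used up together, and we build the absorbers from scratch. The fractional input is the recent theorem of Delcourt and Postle \cite{DP}; see Remark \ref{published} for what follows without it.

\section{Difference families and triads}

Groups are finite, and multiplicative unless they are given as $\Z_k$ or products of such groups. A \emph{pair} of $G$ is a set $\ol x=\{x,x^{-1}\}$ with $x^2\ne1$; its order is the order of $x$. A \emph{triad} is a set of three distinct pairs of the form $\{\ol a,\ol b,\ol{ab}\}$. Equivalently, the three pairs have representatives with product $1$. A set of pairs is \emph{decomposable} if it is a disjoint union of triads.

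The triad above is the list of differences of the base block $\{1,b,ab\}$. So the description of pyramidal systems by difference families in \cite[Lemma 1.1 and Theorem 2.1]{BRT} reads as follows.

\begin{thm}[\cite{BRT}]\label{DF}
Let $G$ be a non-trivial group of order $n$. There is an STS$(n+f)$ which is $f$-pyramidal under $G$ if and only if $f=0$ or $f\equiv1,3\pmod6$, $G$ has exactly $f$ involutions, and the set of pairs of $G$ becomes decomposable after some pairs of order $3$ (possibly none) are deleted.
\end{thm}

Let $G^2$ be the subgroup generated by the squares, and put $\Phi=G/G^2\times\Z_3$, written additively. The \emph{value} of a pair $\ol x$ is $(xG^2,1)\in\Phi$, and the value of a set of pairs is the sum of the values of its members. A set of value $0$ is \emph{null}. Thus a set is null if and only if its size is divisible by $3$ and an even number of its pairs lie outside each subgroup of index $2$. Triads are null, and hence so are decomposable sets.

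We need two standard tools.

\begin{lem}[Skolem \cite{S}, O'Keefe \cite{OK}]\label{skolem}
For $k\ge0$ there are $k$ triples $\{a,b,a+b\}$ which partition $[1,3k]$ if $k\equiv0,1\pmod4$, and $[1,3k-1]\cup\{3k+1\}$ otherwise.
\end{lem}

We call these the \emph{Skolem triples of order $k$}.

\begin{lem}\label{lift}
Let $N$ be an abelian normal subgroup of $G$ whose Sylow $2$-subgroup is trivial or non-cyclic. The pairs of $G$ lying over a triad of $G/N$ form a decomposable set.
\end{lem}
\begin{proof}
There is a permutation $\theta$ of $N$ such that $y\mapsto y\theta(y)$ is also a permutation \cite{HP}. If the triad is given by $aN,bN,abN$, use the equations $(ya)\,(a^{-1}\theta(y)ab)=y\theta(y)ab$ for $y\in N$.
\end{proof}

\section{The ``only if part''}

The argument for $(c)$ below is the parity argument used for $f=3$ in \cite{BRT}. Condition $(b)$ appears for abelian groups in \cite{CTZ}.

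\begin{lem}\label{nec}
Assume $(a)$. One can delete pairs of order $3$ from the set of pairs of $G$ so as to leave a null set if and only if $(b)$ and $(c)$ hold. In that case at most two deletions are needed.
\end{lem}
\begin{proof}
Elements of order $3$ lie in every subgroup of index $2$. So the parity requirement is exactly $(c)$, whatever we delete. The number of pairs is $(n-1-f)/2\equiv f+1-n\pmod3$. If $3\nmid n$, this is $0$ modulo $3$ by $(a)$. If $3\mid n$, it is $1$ for $f\equiv0\pmod3$ and $2$ for $f\equiv1\pmod3$. One pair of order $3$ exists by Cauchy's theorem, and two exist in the second case exactly when $(b)$ holds.
\end{proof}

By Theorem \ref{DF}, conditions $(a)$--$(c)$ are therefore necessary for every group. The next example proves the last sentence of Theorem \ref{main}.

\begin{ex}\label{sharp}\rm
Let $q$ be a power of $9$, let $H=\F_q\rtimes\Z_4$ be the Frobenius group of order $4q$, and let $G=H\times\Z_2^2$. Then $n=16q$ and $f=4q+3$, so $v=5f-12$ and $(a)$, $(b)$ hold.

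The group $H$ has $3q-1$ elements of order greater than $2$. A subgroup of index $2$ of $G$ which does not contain the factor $\Z_2^2$ therefore misses $2(3q-1)\equiv0\pmod4$ elements of order greater than $2$. The only other subgroup of index $2$ is $S=(\F_q\rtimes\Z_2)\times\Z_2^2$, which misses $8q$ of them. So $(c)$ holds.

There are $4q$ pairs outside $S$, none of order $3$, and $2q-2$ pairs inside $S$. A triad not contained in $S$ has two pairs outside $S$ and one inside. Covering the pairs outside $S$ would thus require $2q$ pairs inside, and no system exists.
\end{ex}

\section{The ``if part''}

We prove a more general statement. For a set $Y$ of pairs, we write $x\in Y$ to mean $\ol x\in Y$.

\begin{thm}\label{dense}
Let $\eps>0$ and let $n$ be sufficiently large. In a group $G$ of order $n$, every null set $Y$ of pairs whose union has at least $(\frac34+\eps)n$ elements is decomposable.
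\end{thm}

In Theorem \ref{main} we have $f\le n/(4+\eps)$. So its ``if part'' follows from Lemma \ref{nec}, Theorem \ref{dense} (with a smaller $\eps$) and Theorem \ref{DF}.

Throughout this section $\eps$ is fixed, and implied constants may depend on it. Two given pairs $\ol a,\ol b$ lie in at most four triads, since the third pair is represented by one of the elements $a^{\pm1}b^{\pm1}$.

Call $g\in G$ \emph{bad} if $g=1$ or $g$ has more than $\eps n/10$ square roots, and \emph{good} otherwise. There are $O(1)$ bad elements, and they are closed under inversion.

Let $x\in Y$. At least $(\frac12+2\eps)n$ elements $b$ satisfy $b,xb\in Y$. Apart from $O(1)$ values of $b$, the pairs $\ol x,\ol b,\ol{xb}$ are distinct unless $b^2=x^{-1}$. The latter holds for at most $n/2$ values of $b$, because $x\neq x^{-1}$ and these two elements have equally many square roots. Hence
\begin{equation}\label{many}
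\text{every pair of $Y$ lies in $\Omega(n)$ triads contained in $Y$.}
\end{equation}
We cover the bad pairs of $Y$ greedily by disjoint triads and remove these triads. From now on all elements of $Y$ are good, $Y$ is null, and its union has at least $(\frac34+\eps)n-O(1)$ elements.

\medskip\noindent\textbf{Greedy choices.}
The absorber will be built step by step. At every moment $o(n)$ pairs will have been used, and the other pairs of $Y$ are called \emph{fresh}. A pair counts as used as soon as it is chosen.

A step chooses an element $z\in G$ so that at most four elements of the form $hz^{\pm1}h'$, with $h,h'$ fixed, represent distinct fresh pairs. Membership in $Y$ and freshness exclude at most $(1-4\eps)n+o(n)$ values of $z$. Any two of the new elements will have, after suitable inversions, a fixed good product $g$. Their pairs can then coincide only if one of them is a square root of $g$, which excludes at most $6\eps n/10$ further values. So the step is always possible. We may also require $O(1)$ other elements of the same form to be good.

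A \emph{link} is an ordered couple $(a,b)$ of elements of $Y$ with $\ol a\ne\ol b$ and $ab$ good. By the above, every good element is the product of a fresh link.

\begin{lem}\label{squares}
Every element of $G^2$ is a product of $t=\lfloor\log_2n\rfloor+1$ squares.
\end{lem}
\begin{proof}
By the Frobenius--Schur formula, the number of solutions of $x_1^2\cdots x_t^2=g$ is
$n^{t-1}\sum_\chi\nu(\chi)^t\chi(g)\chi(1)^{1-t}$,
where $\chi$ runs over the irreducible characters and $\nu(\chi)\in\{0,\pm1\}$ is the indicator. For $g\in G^2$, the linear characters contribute $|G:G^2|\ge1$ to the sum. The others contribute at most $\sum\chi(1)^{2-t}\le n2^{-t}<1$ in absolute value.
\end{proof}

\begin{lem}\label{absorber}
Let $L\subseteq Y$ be a null set of $O(\log n)$ used pairs. There is a set $Q$ of $O(\log n)$ fresh pairs such that both $Q$ and $Q\cup L$ are decomposable.
\end{lem}
\begin{proof}
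We work in the free abelian group generated by the pairs of $Y$ and by a symbol $\sy g$ for each good $g$. A set of pairs is identified with its sum. A \emph{relation} is, up to sign, either a triad contained in $Y$ or an element
\[\ol a-\ol b-\sy{ab},\qquad\text{where $(a,b)$ is a link.}\]
An element is \emph{cheap} if, whichever $o(n)$ pairs have been used, it is a sum of $O(1)$ relations in which every pair that occurs is fresh and occurs exactly twice.

\smallskip\noindent
\emph{Step 1: if $g,h,gh$ are good, then $D(g,h)=\sy g+\sy h-\sy{gh}$ is cheap.}
Choose $b$ so that $a=gb^{-1}$, $b$ and $c=bh$ give distinct fresh pairs. Then
\[D(g,h)=(\ol a-\ol c-\sy{gh})-(\ol a-\ol b-\sy g)-(\ol b-\ol c-\sy h),\]
where the links are $(a,c)$, $(a,b)$ and $(b^{-1},c)$.

\smallskip\noindent
\emph{Step 2: if $g$ is good, then $2\sy g$ is cheap.}
Take a fresh link $(b,b')$ with product $g$. Since $2\sy g=2\sy b+2\sy{b'}-2D(b,b')$, it suffices to express $2\sy b$ using $\ol b$ twice and otherwise fresh pairs, and likewise for $b'$. Choose a fresh $a$ with $ab$ and $ab^{-1}$ good. Then
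\[2\sy b=D(a,b)+D(ab^{-1},b)+(\ol a-\ol b-\sy{ab^{-1}})-(\ol a-\ol b-\sy{ab}).\]

\smallskip\noindent
\emph{Step 3: $L$ is a sum of $O(\log n)$ relations in which each pair of $L$ occurs once, and every other pair that occurs is fresh and occurs twice.}
Split $L$ into sets $\{\ol x,\ol y,\ol z\}$ of size three. For each of them take a fresh link $(a,b)$ with $xab=1$ and with $ya,zb$ good. Then
\[\ol x+\ol y+\ol z=(\ol x+\ol a+\ol b)+(\ol y-\ol a-\sy{ya})+(\ol z-\ol b-\sy{zb})+\sy{ya}+\sy{zb}.\]
It remains to deal with a sum $\sy{g_1}+\dots+\sy{g_l}$, where $l=O(\log n)$. As $L$ is null, $g_1\cdots g_l\in G^2$. By Lemma \ref{squares} we have $g_1\cdots g_l\,s_1^2\cdots s_t^2=1$ for some $s_i$. Write $s_i=s_i's_i''$ with both factors good, and let $h_1,\dots,h_M$ be the sequence
\[g_1,\dots,g_l,\ s_1',s_1'',s_1',s_1'',\ \dots,\ s_t',s_t'',s_t',s_t''.\]
Choose $r_0$ so that all the elements $r_i=r_0h_1\cdots h_i$ are good; only $O(\log n)$ values are excluded. Since $r_M=r_0$,
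\[\sum_{i=1}^l\sy{g_i}=\sum_{i=1}^MD(r_{i-1},h_i)-\sum_{i=1}^t\bigl(2\sy{s_i'}+2\sy{s_i''}\bigr).\]
This is a sum of $O(\log n)$ cheap elements, as required.

\smallskip\noindent
\emph{Step 4: removing the symbols.}
Let $P,N$ be disjoint sets of pairs. A \emph{switch} for $P-N$ is a set $Q'$, disjoint from both, such that $Q'\cup P$ and $Q'\cup N$ are decomposable. A triad, with either sign, has the empty switch.

Let $(a,b)$ and $(a',b')$ be links with the same product $g$, with four distinct pairs, and with $a^{-1}a'$ good. Then $u^{-1}u'$ is good for all distinct $u,u'\in\{1,a,a',g\}$. So we can choose $z$ such that $z,\ a^{-1}z,\ a'^{-1}z,\ g^{-1}z$ give distinct fresh pairs. These four pairs form a switch for $(\ol a-\ol b)-(\ol{a'}-\ol{b'})$. Indeed, we have the two decompositions
\[\{\ol a,\ol z,\ol{a^{-1}z}\},\ \{\ol{b'},\ol{a'^{-1}z},\ol{g^{-1}z}\}
\qquad\text{and}\qquad
\{\ol{a'},\ol z,\ol{a'^{-1}z}\},\ \{\ol b,\ol{a^{-1}z},\ol{g^{-1}z}\}.\]

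In the sum of Step 3 all symbols cancel. Hence its link relations can be matched into couples $(\ol a-\ol b-\sy g)-(\ol c-\ol d-\sy g)$. For each couple take a fresh link $(a',b')$ with product $g$ and with $a^{-1}a'$, $c^{-1}a'$ good. Rewrite the couple as
\[\bigl[(\ol a-\ol b)-(\ol{a'}-\ol{b'})\bigr]+\bigl[(\ol{a'}-\ol{b'})-(\ol c-\ol d)\bigr],\]
and take a fresh switch for each bracket.

We now have $L=\sum_i(P_i-N_i)$ with $O(\log n)$ terms and with disjoint fresh switches $Q_i$. Each pair of $L$ lies in exactly one $P_i$ and in no $N_i$. Every other pair occurring in the sum lies in exactly one $P_i$ and exactly one $N_i$. Put $Q=\bigcup_i(Q_i\cup N_i)$. Then $Q\cup L=\bigcup_i(Q_i\cup P_i)$, and both unions are disjoint.
\end{proof}

A \emph{token} of value $e\in\Phi$ is a set of three, four or five pairs with value $e$. Fresh tokens of every value exist. The $\Z_3$-component of $e$ prescribes the size. Fix $g\in G$ in the coset of $G^2$ prescribed by $e$, choose all but two of the pairs so that $g$ divided by the product of their representatives is good, and finish with a fresh link.

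\begin{lem}\label{omni}
Let $R\subseteq Y$ be a null set of $O(n/\log^3n)$ pairs. There is $A\subseteq Y\setminus R$ with $|A|=O(n/\log n)$ such that $A\cup L$ is decomposable for every null $L\subseteq R$.
\end{lem}
\begin{proof}
Write $\Phi$ as a direct sum of $k=O(\log n)$ cyclic groups of order $2$ or $3$, with generators $e_1,\dots,e_k$. Let $R=\{\ol x_1,\dots,\ol x_r\}$ and declare its pairs used. For $1\le i\le r$ and $1\le j\le k$, take a fresh token $T_{ij}$ whose value is minus the $j$-th component of the value of $\ol x_i$. For $1\le i<r$, let $C_{ij}$ be the union of six fresh tokens of value $e_j$; this is a null set. Put $C_{0j}=C_{rj}=\emptyset$.

Let $\cal L$ consist of the null sets $\{\ol x_i\}\cup\bigcup_jT_{ij}$ and of all null subsets of the sets $C_{i-1,j}\cup T_{ij}\cup C_{ij}$. Then $|{\cal L}|=O(r\log n)$. Apply Lemma \ref{absorber} to the members of $\cal L$ in turn. Let $A$ be the union of the resulting sets $Q$ and of the set $T$ of all pairs in tokens. Then $|A|=O(r\log^2n)=O(n/\log n)$, so only $o(n)$ pairs are ever used.

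It suffices to partition $L\cup T$ into members of $\cal L$: each chosen member is then decomposed together with its set $Q$, and the other sets $Q$ are decomposed alone. For $\ol x_i\in L$ choose $\{\ol x_i\}\cup\bigcup_jT_{ij}$. Now fix $j$. Since $R\setminus L$ is null, the remaining tokens $T_{ij}$ have total value $0$. For $i=1,\dots,r$ in turn, form a set from what is left of $C_{i-1,j}$, from $T_{ij}$ if it remains, and from as many tokens of $C_{ij}$ as are needed to make the set null. At $i=r$ no correction is needed, because the total value is $0$.
\end{proof}

For the approximate decomposition we quote two results. A \emph{fractional triangle decomposition} of a graph gives non-negative weights to its triangles so that each edge receives total weight $1$.

\begin{thm}[Delcourt and Postle \cite{DP}]\label{frac}
Every graph on $m$ vertices with minimum degree at least $3m/4$ has a fractional triangle decomposition.
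\end{thm}

\begin{thm}[Molloy and Reed \cite{MR}]\label{MRthm}
The edges of a $3$-uniform hypergraph with maximum degree at most $D$ and codegrees at most $4$ can be partitioned into $D+O(D^{2/3}\log^4D)$ matchings.
\end{thm}

\begin{lem}\label{nibble}
If the union of a set $Y'$ of pairs has at least $(\frac34+\frac\eps2)n$ elements, then all but $O(n^{7/8})$ pairs of $Y'$ can be covered by disjoint triads contained in $Y'$.
\end{lem}
\begin{proof}
Join $x,y\in G$ when $x^{-1}y\in Y'$, and give this edge the colour $\ol{x^{-1}y}$. Each colour appears on $n$ edges. We first spread out a fractional decomposition by a standard sampling argument.

Let $M$ be a uniformly random subset of $G$ of size $m=\lceil\log^2n\rceil$. By Hoeffding's inequality, even conditionally on containing a given edge, $M$ induces a graph of minimum degree at least $3m/4$ with probability at least $1-1/n$. For each such $M$ fix a fractional triangle decomposition, and for every other $M$ use zero weights. Take the expected weight of each triangle and divide it by $\frac{m(m-1)}{n(n-1)}$. Now each triangle has weight at most $m/n$, and each edge receives total weight between $1-1/n$ and $1$.

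A triangle with a repeated colour has the form $\{xa^{-1},x,xa\}$, so such triangles have total weight at most $mn$. The colours of any other triangle form a triad, and each triad arises from at most $4n$ triangles. Let $\mu(\tau)$ be $1/n$ times the total weight of the triangles giving the triad $\tau$. Then $\mu(\tau)\le4m/n$, the triads through any pair have total weight at most $1$, and $\sum_\tau\mu(\tau)\ge|Y'|/3-m-1$.

Select each triad $\tau$ independently with probability $\sqrt n\,\mu(\tau)$. By Chernoff's bound, with positive probability we obtain a hypergraph on $Y'$ with maximum degree at most $\sqrt n+n^{1/3}$ and with at least $\sqrt n\,|Y'|/3-O(n)$ edges. Its codegrees are at most $4$. Theorem \ref{MRthm} splits it into at most $\sqrt n\,(1+n^{-1/8})$ matchings, and we take the largest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
By \eqref{many} and the codegree bound, each pair of $Y$ lies in $\Omega(n)$ triads of $Y$ which are otherwise disjoint. Put each pair of $Y$ into $R$ independently with probability $\log^{-3}n$. By Chernoff's bound we may assume that $|R|=O(n/\log^3n)$ and that, for each pair of $Y$, $\Omega(n/\log^6n)$ of these triads have their other two members in $R$. Add a token to make $R$ null, and take $A$ from Lemma \ref{omni}. The set $A$ is decomposable, hence null.

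Apply Lemma \ref{nibble} to $Y\setminus(A\cup R)$. Cover the $O(n^{7/8})$ remaining pairs of this set greedily by disjoint triads, each with two members in $R$. The uncovered part $L$ of $R$ is null, because $Y$, $A$ and all triads are null. So $A\cup L$ is decomposable.
\end{proof}

\begin{rem}\label{published}\rm
The preprint \cite{DP} is used only in Lemma \ref{nibble}. With the earlier threshold $(7+\sqrt{21})/14<0.828$ of \cite{DP21} in its place, the same proof gives Theorem \ref{main} for large $v\ge7f$. This already covers every fixed $f$.
\end{rem}

\begin{cor}
Let $G$ be a group of sufficiently large order $n$. Some STS is regular under $G$ if and only if $n\equiv1,3\pmod6$. Some STS is $1$-rotational under $G$ if and only if $G$ has exactly one involution, $n\equiv0,2,8,18\pmod{24}$, and the number of subgroups of order $3$ of $G$ is not $1$.
\end{cor}
\begin{proof}
For $f=0$, conditions $(b)$ and $(c)$ are empty. Let $G$ have exactly one involution. If $8\nmid n$, its Sylow $2$-subgroup is cyclic, so it has a subgroup of index $2$. Such a subgroup contains the involution exactly when $4\mid n$. Hence $(c)$ is equivalent to $n\equiv0,2\pmod8$.
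\end{proof}

\section{The remaining $1$-rotational orders}

Let $v$ satisfy $(*)$, and write $v-1=\delta(p^3-p)m$ with $\delta\in\{1,2\}$ and $m$ odd. Square-freeness gives $\gcd(m,p^3-p)=1$ and $p\ne17$. Since $32\mid v-1$, we have $p>3$, so $p\equiv5\pmod6$. The same divisibility then gives $p\equiv17,47\pmod{48}$ if $\delta=1$, and $p\equiv17,23\pmod{24}$ if $\delta=2$. Put $q=(p-1)/2$. Then
\[p\ge23,\qquad \delta q\ge22,\qquad q\equiv2\pmod3.\]

Let $F=\F_p$ and $\Lambda=\{\lambda\in\F_{p^2}^*:\lambda^\delta\in F\}$, a cyclic group of order $2\delta q$. Call $\lambda\in\Lambda$ \emph{even} if $\lambda\in F$, and \emph{odd} otherwise. Let $L$ consist of the matrices of $SL(2,p^2)$ whose entries all lie in one set $\lambda F$ with $\lambda\in\Lambda$. This group contains $SL(2,p)$ with index $\delta$. The group $G=L\times\Z_m$ has order $v-1$, and $-1$ is its only involution. By Theorem \ref{DF}, we must cover its pairs by disjoint triads, leaving only pairs of order $3$.

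As in work on the Hall--Paige conjecture, we organize the elements by double cosets. Put
\[u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad U=\{u(s):s\in F\},\quad T=\{\mathrm{diag}(\lambda,\lambda^{-1}):\lambda\in\Lambda\}\times\Z_m,\quad B=UT.\]
The groups $T$ and $W=F\times\Z_m$ are cyclic. Let $\omega=|W|=pm\ge23$, and regard $F$ as a subgroup of $W$.

Give an element $x=(X,z)\notin B$ the coordinates $(c,w)$, where $c\in\Lambda$ is the lower left entry of $X$ and $w=(\mathrm{tr}(X)/c,\,z)\in W$. Exactly $p$ elements have given coordinates, and $U$ permutes them regularly by conjugation. Their inverses have coordinates $(-c,-w)$. The $p$ pairs so obtained form the \emph{cell} $[c,w]=[-c,-w]$. The $\omega$ cells $[c,w]$, $w\in W$, form the \emph{plane} $P_c=P_{-c}$. Cells and planes have the parity of $c$. There are $q$ even planes and $(\delta-1)q$ odd planes. Note that left multiplication by $u(s)$ adds $s$ to $w$.

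\begin{lem}\label{cells}
\begin{itemize}
\item[$(i)$] The union of three distinct cells $[c_i,w_i]$ is decomposable if $c_1c_2c_3\in F$ and
\[w_1+w_2+w_3=\kappa(c_1,c_2,c_3):=-\frac{c_1^2+c_2^2+c_3^2}{c_1c_2c_3}.\]
\item[$(ii)$] Let $t=(\mathrm{diag}(\lambda,\lambda^{-1}),z)$ with $\lambda\ne\pm1$. For any $c,\sigma,\sigma',z'$, the $p$ pairs meeting $Ut$, together with the cells $[c,(\sigma,z')]$ and $[c/\lambda,(\sigma',z+z')]$, form a decomposable set.
\end{itemize}
\end{lem}
\begin{proof}
$(i)$ Write $\alpha_i,\alpha_i'$ for the diagonal entries of a matrix $X_i$ with lower left entry $c_i$. The product $X_1X_2$ has lower left entry $-c_3$ if and only if
\[\alpha_1'/c_1+\alpha_2/c_2=-c_3^2/(c_1c_2c_3).\]
If $X_1X_2X_3=1$, this equation and its two cyclic shifts add up to $\sum_i\mathrm{tr}(X_i)/c_i=\kappa(c_1,c_2,c_3)$. Take any $x_1$ with coordinates $(c_1,w_1)$. Take $x_2$ with coordinates $(c_2,w_2)$ and with $\alpha_2\in c_2F$ given by the displayed equation. Then $(x_1x_2)^{-1}$ has coordinates $(c_3,w_3)$. The $U$-conjugates of this triad cover the three cells.

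$(ii)$ Take $x$ with coordinates $(c,(\sigma,z'))$. For a suitable $s$, the element $u(s)tx$ has coordinates $(c/\lambda,(\sigma',z+z'))$. Since $\lambda^2\ne1$, conjugation by $U$ is regular on $Ut$. Again take the $U$-conjugates of the resulting triad.
\end{proof}

For even $c$, the cell $O_c=[c,(-1/c,0)]$ consists of pairs of order $3$, since its matrices have trace $-1$. We have $\kappa(c,c,c)=-3/c$. So any three distinct elements of $W$ with sum zero, translated by $-1/c$, give three cells of $P_c$ with decomposable union.

Write $\omega=6k+1$ or $6k+5$. Each Skolem triple $\{a,b,a+b\}$ of order $k$ gives the zero-sum triples $\pm\{a,b,-a-b\}$ of $W\simeq\Z_\omega$. These $2k$ triples are disjoint and avoid $0$. Thus every even plane has a family of disjoint \emph{inner triples} of cells, each with decomposable union, which misses $O_c$ and at most four other cells.

\begin{lem}\label{hall}
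Let $P_{c_1},P_{c_2}$ be distinct planes of the same parity. Let $\cal X$ be a set of $\omega$ even cells outside them, at least $(\omega+3)/2$ of which lie in one plane. Then the union of the cells of $P_{c_1}$, $P_{c_2}$ and $\cal X$ is decomposable.
\end{lem}
\begin{proof}
Write the cells of $\cal X$ as $[c_i',w_i]$, using the same $c_i'$ within each plane, and put $b_i=\kappa(c_1,c_2,c_i')-w_i$. Renaming a cell as $[-c_i',-w_i]$ changes the sign of $b_i$.

The cells in the majority plane give a set $E$ of at least $(\omega+3)/2$ distinct values $b_i$. For $y=\frac12\sum b_i$ we have $|E\cap(y-E)|\ge3$, so $y$ is a sum of two distinct elements of $E$. After changing these two signs we have $\sum b_i=0$.

A theorem of M.~Hall \cite{H} states that any $|W|$ elements $b_i$ of an abelian group $W$ with sum zero can be written as $b_i=y_i+y_i'$, where $(y_i)$ and $(y_i')$ both enumerate $W$. Apply Lemma \ref{cells}$(i)$ to $[c_1,y_i]$, $[c_2,y_i']$, $[c_i',w_i]$ for each $i$.
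\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
\emph{Step 1: most of $B$.}
Let $g$ generate $T$. The pairs of $T$ are represented by $g^i$ with $1\le i\le N=\delta qm-1$, and $N\equiv0,1\pmod3$. We cover them by Skolem triples as follows.
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
$N$ & order of the triples & exponents left\\\hline
$3k+1$ & $k$ & one of $N-1,\ N$\\
$3k$, \ $k\equiv0,1\pmod4$ & $k$ & none\\
$3k$, \ $k\equiv2\pmod4$ & $k-1$ & $N-2,\ N-1,\ N$\\
$3k$, \ $k\equiv3\pmod4$ & $k-1$ & $N-3,\ N-1,\ N$\\\hline
\end{tabular}
\end{center}
Lift these triads through $U$ by Lemma \ref{lift}. Apart from $U\times\{\pm1\}$, at most three cosets $Ut$ and their inverses remain in $B$. Each has $\lambda=-\lambda_0^{-i}$, where $\lambda_0$ generates $\Lambda$ and $1\le i\le4$. In particular $\lambda\ne\pm1$.

Let $j$ be the number of these cosets with $\lambda$ odd. If $\delta=1$, then $j=0$. If $\delta=2$, then $N$ is odd, so the third row does not occur and $j\le1$. Moreover $[1,N]$ then contains $qm$ odd exponents, and each triple uses an even number of them, so $j\equiv q\pmod2$.

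The group $U\times\{\pm1\}\simeq\Z_{2p}$ has $p-1\equiv1\pmod3$ pairs. Skolem triples cover all of them except one, say $\ol b$, with $b=\pm u(s)$ and $s\ne0$.

\smallskip\noindent
\emph{Step 2: the pair $\ol b$.}
Put $\gamma=-1/(2s)$ if $b=u(s)$, and $\gamma=5/(2s)$ if $b=-u(s)$. Let $x$ have coordinates $(\gamma,(-1/\gamma,0))$, so that $\ol x\in O_\gamma$. In both cases $\ol{bx}$ lies in the cell $C=[\gamma,(-3/(2\gamma),0)]$. We have
\[-\frac3{2\gamma}-\frac1{2\gamma}-\frac1{3\gamma}=-\frac7{3\gamma}=\kappa(\gamma,2\gamma,3\gamma),\]
so $C\cup O_{2\gamma}\cup O_{3\gamma}$ is decomposable. In such a decomposition replace the triad containing $\ol{bx}$ by $\{\ol b,\ol x,\ol{bx}\}$. All uncovered pairs of $C,O_\gamma,O_{2\gamma},O_{3\gamma}$ now have order $3$. We call these four cells, and all cells covered in Step 3, \emph{spent}.

\smallskip\noindent
\emph{Step 3: the remaining cosets.}
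Cover each remaining coset $Ut$ by Lemma \ref{cells}$(ii)$ with $c=\gamma$. As $\sigma,\sigma'$ are arbitrary, we can use cells which are not yet spent and not of the form $O_c$.

If $j=1$, this spends exactly one odd cell, say $[c,w_0]$. In that case choose an even plane $P^*=P_{c'}$ with no spent cell. For one element $y$ from each set $\{y,-y\}\subset W\setminus\{0\}$, apply Lemma \ref{cells}$(i)$ to
\[[c,w_0+y],\qquad[-c,y-w_0]=[c,w_0-y],\qquad[c',\kappa(c,-c,c')-2y].\]
This finishes the plane $P_c$ and spends $(\omega-1)/2$ cells of $P^*$. If $j=0$, there is no $P^*$.

Now $B$ is covered. The number of unfinished odd planes is even, and they contain no spent cell. At most seven even planes contain spent cells. Outside $P^*$ at most ten even cells are spent, and each even plane $P_c\neq P^*$ has at most four spent cells other than $O_c$.

\smallskip\noindent
\emph{Step 4: the remaining cells.}
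There are $\delta q-j\ge21$ unfinished planes. Write $\delta q-j=3h+d$ with $1\le d\le3$. Then $h\ge6$ and $7\le h+d\le q$. Choose $h+d$ even planes, including all those with a spent cell, and call the set of their unspent cells the \emph{pool}. The other $2h$ unfinished planes split into $h$ couples, the two planes of each couple having the same parity.

Discard at most two cells $O_c$ from the pool so that its size is congruent to $h\omega$ modulo $3$. Its size is still at least
\[(h+1)\omega-12-(\omega-1)/2\ge h\omega.\]
Designate $h$ of the $h+d$ planes, different from $P^*$, as \emph{hosts}. Each host has at least $\omega-5\ge(\omega+3)/2$ cells in the pool. Remove inner triples from the pool one at a time, always keeping at least $(\omega+3)/2$ cells of each host.

We claim that the size $h\omega$ is reached. Suppose that no further removal is possible. A plane other than $P^*$ with no inner triple left in the pool has at most $5+2\cdot4=13$ cells there. So each host has at most $(\omega+7)/2$ cells in the pool. The $d\le3$ other planes have at most $27+(\omega+1)/2$ in total. Since $h\ge6$ and $\omega\ge23$,
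\[h(\omega+7)/2+27+(\omega+1)/2\le h\omega,\]
and the claim follows.

Stop when the pool has exactly $h\omega$ cells. Split it into $h$ sets of $\omega$ cells, each containing at least $(\omega+3)/2$ cells of its own host. Lemma \ref{hall} decomposes each of these sets together with one of the $h$ couples. Only pairs of order $3$ are left uncovered.
\end{proof}

\section{The $7$-pyramidal orders}

\begin{proof}[Proof of Theorem \ref{seven}]
The case $v=7$ is trivial, so let $n=v-7>0$.

\medskip\noindent\emph{Necessity.}
Let $G$ satisfy $(a)$--$(c)$ with $f=7$. Then $n\equiv0,2\pmod6$. If $8\mid n$, we get $v\equiv7,15\pmod{24}$.

Let $n\equiv2\pmod4$. The seven involutions are conjugate, so $n=14m$ with $m$ odd. They all lie outside a subgroup of index $2$, so $(c)$ gives $7m\equiv7\pmod4$. Hence $m\equiv1,9\pmod{12}$, that is, $v\equiv21,133\pmod{168}$.

Finally suppose that $n\equiv4\pmod8$. By $(c)$, every subgroup of index $2$ contains one or five involutions. Let $P$ be a Sylow $2$-subgroup. If $P$ is cyclic, there is a subgroup of index $2$ containing all seven, so $P\simeq\Z_2^2$.

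If $P$ has a normal complement, the three subgroups of index $2$ partition the involutions, necessarily as $1+1+5$. Then two involutions are central and generate a normal Sylow $2$-subgroup. This would leave only three involutions.

Otherwise, by Burnside's normal complement theorem, all involutions are conjugate. Each then lies in the same number $k$ of Sylow $2$-subgroups, and $3\mid7k$. So each involution commutes with at least $2k\ge6$ others. Thus all seven commute and generate a $2$-group of order at least $8$, a contradiction.

\medskip\noindent\emph{Sufficiency.}
For $v\equiv15\pmod{24}$ a system exists over an abelian group \cite{CTZ}. In the three other cases we apply Theorem \ref{DF} to a group with seven involutions.

\medskip\noindent
Case (i): $24\mid n$. Write $n=12\cdot2^ak$ with $a\ge1$ and $k$ odd. Let $H_a=A_4\times\Z_{2^a}$ and $G=H_a\times\Z_k$, and let $V$ be the Klein subgroup of $A_4$. The quotient of $G$ by $V\times\Z_{2^a}$ is $\Z_3\times\Z_k$. Lifting its triads
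\[\{(1,i),(1,-i),(0,2i)\},\qquad1\le i\le(k-1)/2,\]
covers all pairs outside $H_a$.

If $a\ge3$, then $H_a/V\simeq\Z_{4g}$ with $g$ even. The triads $\{g-i,\,2i,\,g+i\}$, for odd $i$ with $0<i<g$, cover all pairs of $\Z_{4g}$ outside $4\Z_{4g}$. Lifting them reduces $H_a$ to $H_{a-2}$. So we may assume $a\le2$.

Identify $A_4$ with the affine group of $\F_4=\{0,1,\zeta,\zeta^2\}$. Write $x_z$ for the element $(X\mapsto\zeta X+x,\ z)$ of $H_a$. Each pair outside $V\times\Z_{2^a}$ contains exactly one such element, and each $x_0$ has order $3$. Also, $x_zx'_{z'}x''_{z''}=1$ if and only if $x+\zeta x'+\zeta^2x''=0$ and $z+z'+z''=0$.

For $a=1$ take the triads $\{0_1,1_1,\zeta^2_0\}$ and $\{\zeta_1,\zeta^2_1,1_0\}$.

For $a=2$ take $\{0_1,0_3,0_0\}$ and $\{1_1,1_3,1_0\}$. The four pairs of $V\times\Z_4$ are $(X\mapsto X+y,\ \pm1)$ with $y\in\F_4$. Such a pair forms a triad with $x_z$ and $(x+y)_{z\pm1}$. For $y=0,1,\zeta,\zeta^2$ respectively, complete it with
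\[\{\zeta_1,\zeta_2\},\qquad\{\zeta_3,\zeta^2_2\},\qquad\{\zeta^2_3,1_2\},\qquad\{\zeta^2_1,0_2\}.\]
For both values of $a$, just two pairs of order $3$ remain.

\medskip\noindent
Case (ii): $n=14m$ with $m\equiv1\pmod{12}$. Let $G=\mathbb D_{14}\times\Z_m$, where $\mathbb D_{14}$ is dihedral of order $14$. Then $G/\Z_7\simeq\Z_{2m}$. The Skolem triples of order $(m-1)/3\equiv0\pmod4$ cover all pairs of this quotient, and we lift them. The three remaining pairs are those of $\Z_7$, which form a triad.

\medskip\noindent
Case (iii): $n=14m$ with $m\equiv9\pmod{12}$. Write $m=3(4l+3)$ and let $G=AGL(1,7)\times\Z_{4l+3}$. Let $K\simeq\Z_7$ be the translation subgroup, so that $G/K\simeq\Z_6\times\Z_{4l+3}$. The triads
\[\begin{array}{ll}
\{(1,e),\ (2,e+2l+2),\ (3,2e+2l+2)\},&-l\le e\le l,\\[2pt]
\{(2,e),\ (2,-e),\ (0,2e)\},&1\le e\le l,\\[2pt]
\{(1,e),\ (1,-e),\ (0,2e)\},&l+1\le e\le2l+1,
\end{array}\]
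cover all pairs of $G/K$ except those of $(2,0)$ and $(2,l+1)$. Lift them. The elements over $(3,0)$ are the involutions, and those over $(2,0)$ have order $3$. It remains to cover the three pairs of $K$ and the seven pairs over $(2,l+1)$.

Let $y$ lie over $(0,l+1)$. Its triad is $\{\ol x,\ol{x'},\ol y\}$, with $x,x'$ over $(i,e),(i,-e)$ for some $e$ and some $i\in\{1,2\}$. Then $xx'$ lies over $\pm(2,0)$. Replace this triad by $\{\ol x,\ol{x'},\ol{xx'}\}$. Choose $w$ over $(2,0)$ with $\ol w\ne\ol{xx'}$, and add the triad $\{\ol y,\ol w,\ol{yw}\}$. Finally, for one element $k$ in each of the three pairs of $K$, add the triad $\{\ol{k^{-1}yw},\ol{k^2},\ol{kyw}\}$. Only five pairs of order $3$ remain.
\end{proof}

\section{Conclusion}

The table lists the orders of $f$-pyramidal Steiner triple systems over arbitrary groups.

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$f$ & Orders $v$ & Reference\\\hline
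$0$ & $1,3\pmod6$ & \cite{P}\\
$1$ & decided for all $v$ & \cite{PR,B,BBRT}, Theorem \ref{one}\\
$3$ & $7,9,15\pmod{24}$;\ \ $3,19\pmod{48}$ & \cite{BRT}\\
$7$ & $7,15\pmod{24}$;\ \ $21,133\pmod{168}$ & Theorem \ref{seven}\\
any & for large $v\ge(5+\eps)f$: those for which some & Theorem \ref{main}\\
& group of order $v-f$ satisfies $(a)$--$(c)$ & \\\hline
\end{tabular}
\end{center}

Two questions are not answered here. First, we have not computed $n_0$ or listed the small exceptional groups. Some exception does occur: $\Z_9$ satisfies $(a)$--$(c)$ with $f=0$, but there is no cyclic STS$(9)$. Second, we do not classify the groups with $v<(5+\eps)f$. Example \ref{sharp} shows that any such classification needs conditions beyond $(a)$--$(c)$.

\end{document}
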